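\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}_\varphi}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\nphi}{\mathfrak{n}_\varphi}
\newcommand{\lft}{{\rm left}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{\vert\!\vert\!\vert #1 \vert\!\vert\!\vert}

\title[A direct construction of the $L^p$-Fourier transform]{A direct construction of the $L^p$-Fourier transform on locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


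\begin{document}

\begin{abstract}
We give a short proof of the theorem of Caspers and Cooney that the Fourier transform of a locally compact quantum group is a contraction from $L^p$ to $L^q$, where $1\leq p\leq 2$ and $1/p+1/q=1$. The proof starts from the definition of the interpolation spaces, and its tools are the three lines lemma and the Hahn--Banach theorem. It needs neither spatial $L^p$-spaces nor the re-iteration theorem. We also show that each single exponent $p\in(1,2]$ determines the real part of Izumi's interpolation parameter.
\end{abstract}

\maketitle

\section{Introduction}

On a locally compact abelian group $G$, the Fourier transform is a contraction $L^1(G)\to L^\infty(\hat G)$ and a unitary $L^2(G)\to L^2(\hat G)$. The Hausdorff--Young theorem fills in the exponents in between. It was carried over to unimodular groups by Kunze \cite{Kunze} and to all locally compact groups by Terp \cite{TerpF}.

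\vspace{0.3cm}

For a locally compact quantum group $(M,\Delta)$ in the sense of Kustermans and Vaes, the theorem is due to Cooney \cite{Cooney} and Caspers \cite{Cas}. In the form of \cite[Theorem 5.6]{Cas}, it provides a unique contraction
\[
\cF_p: L^p(M)_{\lft}\longrightarrow L^q(\hat M)_{\lft},\qquad 1\leq p\leq 2,\quad \frac1p+\frac1q=1,
\]
compatible with the $L^1$- and $L^2$-transforms. Here $L^p(M)_{\lft}=(M,M_\ast)_{[1/p]}$ is Izumi's interpolation space for the parameter $-1/2$.

The two endpoint estimates are built into the definition of the dual quantum group. The difficulty is that they involve the GNS-space $\cH$, whereas the $L^p$-spaces are defined from $M$ and $M_\ast$. In \cite{Cas} this is overcome in three stages. First, $L^2(M)_{\lft}$ is identified with $\cH$ through Hilsum's spaces of unbounded operators, Terp's interpolation theorem \cite{Terp} and Izumi's theorem on change of parameter \cite{Izumi}. Next, $M\cap M_\ast$ is shown to be norm dense in $M_\ast\cap\cH$ and in $\cH\cap M$. Lastly one applies the re-iteration theorem, which in turn rests on Calder\'on's duality theorem. Cwikel's improvement of the re-iteration theorem \cite{Cwikel} can be quoted in place of the second stage, but leaves the other two. The construction of \cite{Cas} remains the one used in recent work, see \cite[Section 2]{WuYang}.

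\vspace{0.3cm}

Our proof has none of these stages. Let $f$ and $h$ be analytic functions on the strip $0\leq\re z\leq1$, of the kind that define the $L^p$-norms of $M$ and $\hat M$ respectively. We estimate the scalar function
\[
z\mapsto\langle\Lambda(f(z)),\hat\Lambda(h(\bar z))\rangle,\qquad \tfrac12\leq\re z\leq1.
\]
The $L^1$-transform bounds it on the right edge, and the Cauchy--Schwarz inequality bounds it on the left edge. Its value at $1/p$ is the Fourier transform of $f(1/p)$ tested against $h(1/p)$. What remains is to see that such tests control the $L^q$-norm, and we prove this directly from the Hahn--Banach theorem.

Several ingredients have predecessors. Lemma \ref{LemL} is essentially \cite[Proposition 2.14 and Corollary 2.15]{Cas}, and Lemma \ref{LemComp} is the easy part of \cite[Theorems 3.3 and 3.5]{Cas}; both are proved below. The reflection in Lemma \ref{LemMiddle} is a known device for interpolating a Banach space with its antidual, see \cite{Pisier}, \cite{CobSch}, \cite{Wat}. Proposition \ref{PropNorm} is a weak form of duality. Its first step is taken from Calder\'on's proof of the duality theorem \cite{Cal}. Related norming results for Banach couples are discussed in \cite{CwikelNotes}, and the full duality of the spaces considered here is due to Izumi \cite{IzumiII}. We use none of these duality results. The weak form is quick to prove because Gaussians produce the test functions at once, so that no boundary values have to be studied, and because passing to the normal part of a functional puts their values in $M\cap M_\ast$.

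\subsection*{Structure of the paper}
Section \ref{SectLp} sets up the $L^p$-spaces, and Section \ref{SectNorm} contains the norm estimates. Both concern an arbitrary weight. Section \ref{SectFT} constructs $\cF_p$. Section \ref{SectPar} is a supplement: it gives a short proof of the result of \cite{Cas} that singles out the parameter $-1/2$, and extends it from $p=2$ to $1<p\leq2$.

\subsection*{Notations and conventions}
Let $\varphi$ be a normal, semi-finite, faithful weight on a von Neumann algebra $M$, with GNS-map $\Lambda:\nphi\to\cH$ and modular objects $\nabla,J,\sigma$. Inner products are linear on the left, and we put
\[
(x|y)=\langle\Lambda(x),\Lambda(y)\rangle,\qquad x,y\in\nphi.
\]
The Tomita algebra $\cT$ consists of the $\sigma$-analytic $a\in M$ with $\sigma_z(a)\in\nphi\cap\nphi^\ast$ for all $z\in\mathbb{C}$.

We use the following standard facts, see \cite{TakII}. The map $\Lambda$ is $\sigma$-weak/weak closed, and $\cT$ is a $\sigma$-weakly dense $\ast$-subalgebra of $M$. For $x\in\nphi$ and $a\in\cT$ one has $\Lambda(xa)=J\sigma_{i/2}(a)^\ast J\Lambda(x)$. The involution $a^\flat=\sigma_i(a)^\ast$ of $\cT$ satisfies
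\begin{equation}\label{EqnFlat}
\Lambda(a^\flat)=J\nabla^{-1/2}\Lambda(a),\qquad (xa|y)=(x|ya^\flat),\qquad x,y\in\nphi.
\end{equation}

We fix a net of contractions $e_\nu\in\cT$ such that, for each $z$, the net $\sigma_z(e_\nu)$ is bounded and tends to $1$ in the strong-$\ast$ topology. The usual choice is $e_\nu=\pi^{-1/2}\int e^{-t^2}\sigma_t(v_\nu)\,dt$, where the $v_\nu$ are positive contractions of finite weight increasing to $1$, cf.\ \cite[Lemma 9]{Terp}. Thus, for $x\in\nphi$,
\begin{equation}\label{EqnApprox}
\Vert xe_\nu\Vert\leq\Vert x\Vert,\qquad xe_\nu\to x\ \ \sigma\text{-weakly},\qquad \Lambda(xe_\nu)\to\Lambda(x)\ \text{ in norm}.
\end{equation}

\section{Non-commutative $L^p$-spaces}\label{SectLp}

\subsection{Complex interpolation}
Let $(E_0,E_1)$ be a compatible couple of Banach spaces, let $\sS=\{z\mid0\leq\re z\leq1\}$ and let $0<\theta<1$. Write $\cG$ for Calder\'on's space of bounded continuous functions $f:\sS\to E_0+E_1$, analytic in the interior, such that $t\mapsto f(j+it)$ belongs to $C_0(\mathbb{R},E_j)$ for $j=0,1$. It is normed by
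\[
\tn{f}=\max_{j=0,1}\ \sup_{t\in\mathbb{R}}\Vert f(j+it)\Vert_{E_j}.
\]
The Banach space $(E_0,E_1)_{[\theta]}$ is $\{f(\theta)\mid f\in\cG\}$ with the quotient norm.

We mostly work with the space $\cA$ of entire functions $f:\mathbb{C}\to E_0\cap E_1$ that are bounded on $\sS$, and define $\tn{f}$ for them by the same formula. By \cite[Lemma 4.2.3]{BL}, $\cA\cap\cG$ is dense in $\cG$. In particular, $E_0\cap E_1$ is dense in $(E_0,E_1)_{[\theta]}$.

Put
\[
K(z)=\frac{\sin\pi\theta}{2(\cos\pi z-\cos\pi\theta)},\qquad K_j(t)=K(j+it).
\]
Then $K_0$ and $-K_1$ are the Poisson kernels of $\sS$ at $\theta$. So a scalar entire function $g$ that is bounded on $\sS$ satisfies
\begin{equation}\label{EqnPoisson}
g(\theta)=\sum_{j=0,1}(-1)^j\int_{\mathbb{R}}K_j(t)g(j+it)\,dt.
\end{equation}
The corresponding inequality for vector valued functions is
\begin{equation}\label{EqnCalderon}
\Vert f(\theta)\Vert_{[\theta]}\leq\sum_{j=0,1}\int_{\mathbb{R}}\Vert K_j(t)f(j+it)\Vert_{E_j}\,dt,\qquad f\in\cA.
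\end{equation}
This is \cite[Lemma 4.3.2]{BL} for $e^{\delta(z-\theta)^2}f(z)$, in the limit $\delta\downarrow0$.

\subsection{Izumi's compatible couples}

\begin{dfn}[\cite{Izumi}]\label{DfnL}
Let $z\in\mathbb{C}$. The space $L_{(z)}$ consists of those $x\in M$ for which some $\varphi^{(z)}_x\in M_\ast$ satisfies
\[
\varphi_x^{(z)}(a^\ast b)=\langle xJ\nabla^{\bar z}\Lambda(a),J\nabla^{-z}\Lambda(b)\rangle,\qquad a,b\in\cT.
\]
Its norm is $\max\{\Vert x\Vert,\Vert\varphi_x^{(z)}\Vert\}$.
\end{dfn}

One embeds $M$ and $M_\ast$ in the dual space $L_{(-z)}^\ast$, sending $x\in M$ to $y\mapsto\varphi_y^{(-z)}(x)$ and $\omega\in M_\ast$ to its restriction. This gives a compatible couple with intersection $L_{(z)}$, in which $x$ is identified with $\varphi^{(z)}_x$ \cite[Theorem 2.5 and Corollary 2.13]{Izumi}. By definition, $L^p_{(z)}(M)=(M,M_\ast)_{[1/p]}$ for $1<p<\infty$, while $L^1_{(z)}(M)=M_\ast$ and $L^\infty_{(z)}(M)=M$.

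\subsection{The left injection}

\begin{nt}
Until Section \ref{SectPar} the parameter is $-1/2$, and $\cA,\cG$ refer to the resulting couple $(M,M_\ast)$. We write
\[
L=L_{(-1/2)},\quad R=L_{(1/2)},\quad \omega_x=\varphi_x^{(-1/2)},\quad L^p(M)_{\lft}=L^p_{(-1/2)}(M).
\]
The norm of $L^p(M)_{\lft}$ is $\Vert\cdot\Vert_p$. So $\Vert x\Vert_1=\Vert\omega_x\Vert$ for $x\in L$.
\end{nt}

Complex conjugation in Definition \ref{DfnL} shows that $R=\{y^\ast\mid y\in L\}$ and that the embeddings in the dual space $R^\ast$ are
\begin{equation}\label{EqnPairing}
\langle\omega,y^\ast\rangle_{R^\ast,R}=\omega(y^\ast),\qquad
\langle x,y^\ast\rangle_{R^\ast,R}=\overline{\omega_y(x^\ast)},
\end{equation}
where $\omega\in M_\ast$, $x\in M$ and $y\in L$.

\begin{lem}\label{LemL}
Let $x\in M$ and $\omega\in M_\ast$. Then $x\in L$ with $\omega_x=\omega$ if and only if
\begin{equation}\label{EqnL}
x\in\nphi\quad\text{and}\quad\omega(y^\ast)=(x|y)\ \text{ for all } y\in\nphi.
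\end{equation}
Consequently $ML\subseteq L$ and $\nphi\cT\subseteq L$, with
\begin{equation}\label{EqnModule}
\omega_{mx}=\omega_x(\,\cdot\,m),\qquad \omega_{ua}=\langle\,\cdot\,\Lambda(u),\Lambda(a^\flat)\rangle
\end{equation}
for $m\in M$, $x\in L$, $u\in\nphi$ and $a\in\cT$.
\end{lem}

\begin{proof}
Replacing $a$ by $a^\flat$ and $b$ by $y^\ast$, the condition of Definition \ref{DfnL} becomes
\begin{equation}\label{EqnDef}
\omega(\sigma_i(a)y^\ast)=(xa|y),\qquad a,y\in\cT.
\end{equation}
Since $\sigma_i(a)y^\ast=(ya^\flat)^\ast$, this follows from \eqref{EqnL} and \eqref{EqnFlat}.

Conversely, assume \eqref{EqnDef}. It holds for $y=me_\nu$ with $m\in\cT$, and so with $m\in M$ by $\sigma$-weak continuity. By \eqref{EqnApprox} it holds for all $y\in\nphi$. The choice $a=e_\nu$, $y=xe_\nu$ gives
\[
\Vert\Lambda(xe_\nu)\Vert^2\leq\Vert\omega\Vert\,\Vert\sigma_i(e_\nu)\Vert\,\Vert x\Vert.
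\]
So $\Lambda(xe_\nu)$ has a weak cluster point, and $x\in\nphi$ because $\Lambda$ is closed. Now \eqref{EqnL} is the limit of \eqref{EqnDef} along $a=e_\nu$.

The last assertions follow from the identities $(mx|y)=(x|m^\ast y)$ and $(ua|y)=\langle y^\ast\Lambda(u),\Lambda(a^\flat)\rangle$.
\end{proof}

In particular,
\begin{equation}\label{EqnHolder}
|(x|y)|\leq\Vert x\Vert_1\Vert y\Vert_\infty,\qquad x\in L,\ y\in\nphi.
\end{equation}
Hence $\Lambda:L\to\cH$ is a contraction. Its range is dense by \eqref{EqnApprox}, as $\nphi e_\nu\subseteq L$. We may therefore embed $\cH$ continuously in $R^\ast$ by
\begin{equation}\label{EqnPairingH}
\langle\xi,y^\ast\rangle_{R^\ast,R}=\langle\xi,\Lambda(y)\rangle,\qquad \xi\in\cH,\ y\in L.
\end{equation}
This is the same embedding as in \cite{Cas}.

\begin{lem}\label{LemComp}
Within $R^\ast$ the following hold.
\begin{enumerate}
\item Each $u\in\nphi$ equals $\Lambda(u)$.
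\item If $\omega\in M_\ast$ equals $\xi\in\cH$, then $\omega(y^\ast)=\langle\xi,\Lambda(y)\rangle$ for all $y\in\nphi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $y\in L$ we have $\overline{\omega_y(u^\ast)}=(u|y)$ by \eqref{EqnL}. (2) The identity holds for $ye_\nu\in L$, and \eqref{EqnApprox} applies.
\end{proof}

\section{Estimates for the $L^p$-norms}\label{SectNorm}

\subsection{The middle line}

\begin{lem}\label{LemMiddle}
For $f\in\cA$ and $t\in\mathbb{R}$ we have $\Vert\Lambda(f(\frac12+it))\Vert\leq\tn{f}$. Moreover, there are contractive inclusions $L^2(M)_{\lft}\subseteq\cH$ and $L^p(M)_{\lft}\subseteq\cH+M_\ast$ for $1<p\leq2$.
\end{lem}

\begin{proof}
The function $z\mapsto(f(z)|f(1-\bar z))$ is entire and bounded on $\sS$. By \eqref{EqnHolder} its modulus is at most $\tn{f}^2$ on both edges, hence on $\sS$. On the line $\re z=1/2$ it equals $\Vert\Lambda(f(z))\Vert^2$.

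The three lines lemma on $1/2\leq\re z\leq1$ now gives $\Vert f(1/p)\Vert_{\cH+M_\ast}\leq\tn{f}$. This estimate and $\Vert f(1/2)\Vert_{\cH}\leq\tn{f}$ pass from $\cA\cap\cG$ to $\cG$ by density, since $\cH+M_\ast$ and $\cH$ are complete and continuously embedded in $R^\ast$.
\end{proof}

\subsection{Functionals on $L$}

\begin{lem}\label{LemRep}
Let $\ell$ be a linear functional on $L$ such that
\[
|\ell(y)|\leq C_0\Vert y\Vert_\infty,\qquad|\ell(y)|\leq C_1\Vert y\Vert_1,\qquad y\in L.
\]
Then $\ell=(\,\cdot\,|x)$ for a unique $x\in L$, and $\Vert x\Vert_1\leq C_0$, $\Vert x\Vert_\infty\leq C_1$.
\end{lem}

\begin{proof}
The Hahn--Banach theorem gives $\rho\in M^\ast$ and $x\in M=(M_\ast)^\ast$ with $\Vert\rho\Vert\leq C_0$, $\Vert x\Vert\leq C_1$ and
\[
\ell(y)=\rho(y)=\omega_y(x^\ast),\qquad y\in L.
\]
Let $\rho_{\rm n}$ be the normal part of $\rho$. Recall that taking the normal part is a contractive $M$-bimodule projection of $M^\ast$ onto $M_\ast$ \cite[Theorem III.2.14]{TakI}. For $y\in L$, the functional $m\mapsto\rho(my)=\omega_y(x^\ast m)$ is normal, so it equals $m\mapsto\rho_{\rm n}(my)$. At $m=1$ we find $\ell(y)=\rho_{\rm n}(y)$.

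Define $\omega\in M_\ast$ by $\omega(m)=\overline{\rho_{\rm n}(m^\ast)}$. Then $\omega(y^\ast)=\overline{\omega_y(x^\ast)}$ for $y\in L$. For $y=ba^\flat$ with $a,b\in\cT$, this reads $\omega(\sigma_i(a)b^\ast)=(xa|b)$ by \eqref{EqnModule}, which is \eqref{EqnDef}. So $x\in L$ and $\Vert x\Vert_1=\Vert\omega\Vert\leq C_0$. Finally $\ell(y)=\omega_y(x^\ast)=(y|x)$, and $x$ is unique since $(\,\cdot\,|\,\cdot\,)$ is an inner product on $L$.
\end{proof}

\subsection{Testing the $L^q$-norm}
Let $1<p\leq2$ and $1/p+1/q=1$. For $u\in\nphi$, put
\[
N_q(u)=\sup\{\,|(u|h(1/p))|\ \mid\ h\in\cA,\ \tn{h}\leq1\,\}.
\]

\begin{prop}\label{PropNorm}
For $u\in L$ we have $\Vert u\Vert_q\leq N_q(u)$.
\end{prop}

\begin{proof}
Let $\theta=1/q$. Choose a functional $\ell$ of norm at most $1$ on $L^q(M)_{\lft}$ with $\ell(u)=\Vert u\Vert_q$. By \eqref{EqnCalderon}, $|\ell(f(\theta))|$ is at most the norm of the pair of boundary functions of $Kf$ in $L^1(\mathbb{R},M)\oplus_1L^1(\mathbb{R},M_\ast)$. So the Hahn--Banach theorem gives functionals $\Phi_0$ on $L^1(\mathbb{R},M)$ and $\Phi_1$ on $L^1(\mathbb{R},M_\ast)$, of norm at most $1$, with
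\begin{equation}\label{EqnHB}
\ell(f(\theta))=\Phi_0[Kf]-\Phi_1[Kf],\qquad f\in\cA.
\end{equation}
Here $\Phi_j[g]$ stands for $\Phi_j$ applied to $t\mapsto g(j+it)$.

Fix $n\geq1$ and put $k_w(z)=\sqrt{n/\pi}\,e^{n(z-w)^2}$ for $w\in\mathbb{C}$. The function $1/K$ is entire, grows at most exponentially and vanishes at $\theta$. So for $y\in L$ we may take $f=(k_w/K)\,y$ in \eqref{EqnHB}, and obtain
\[
\Phi_0[k_wy]=\Phi_1[k_wy]=:\ell_w(y).
\]
Since $\int|k_w(j+it)|\,dt=e^{n(j-\re w)^2}$, Lemma \ref{LemRep} applies to $\ell_w$. It defines a function $h_n:\mathbb{C}\to L$ with $\ell_w=(\,\cdot\,|h_n(1-\bar w))$ and
\[
\Vert h_n(z)\Vert_\infty\leq e^{n(\re z)^2},\qquad\Vert h_n(z)\Vert_1\leq e^{n(1-\re z)^2}.
\]
The maps $w\mapsto k_w(j+i\,\cdot\,)\in L^1(\mathbb{R})$ are entire, so $w\mapsto\ell_w$ is entire for both dual norms. The correspondence of Lemma \ref{LemRep} is bounded and anti-linear, so $h_n$ is entire. Thus $h_n\in\cA$ and $\tn{h_n}\leq1$.

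Now apply \eqref{EqnPoisson} to $w\mapsto\ell_w(u)$. With $\gamma_n(t)=\sqrt{n/\pi}\,e^{-nt^2}$ we have $k_{j+is}(j+it)=\gamma_n(t-s)$, and therefore
\[
\begin{split}
(u|h_n(1/p))=\ell_\theta(u)&=\sum_{j=0,1}(-1)^j\int_{\mathbb{R}}K_j(s)\,\Phi_j[k_{j+is}u]\,ds\\
&=\sum_{j=0,1}(-1)^j\,\Phi_j\big((\gamma_n\ast K_j)\,u\big).
\end{split}
\]
As $n\to\infty$, $\gamma_n\ast K_j\to K_j$ in $L^1(\mathbb{R})$. By \eqref{EqnHB} for the constant function $u$, the last sum tends to $\ell(u)=\Vert u\Vert_q$.
\end{proof}

\begin{cor}\label{CorNorm}
Every $u\in\nphi$ lies in $L^q(M)_{\lft}$, and $\Vert u\Vert_q\leq N_q(u)$. Moreover, $L^2(M)_{\lft}=\cH$ with equal norms.
\end{cor}

\begin{proof}
Let $v\in\nphi$ and $h\in\cA$. Apply the three lines lemma to $z\mapsto(h(z)|v)$ on $1/2\leq\re z\leq1$. By Lemma \ref{LemMiddle} and \eqref{EqnHolder},
\[
N_q(v)\leq\Vert\Lambda(v)\Vert^{2/q}\,\Vert v\Vert_\infty^{1-2/q}.
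\]
So $N_q$ is a seminorm on $\nphi$, and $N_q(u-ue_\nu)\to0$ by \eqref{EqnApprox}. By Proposition \ref{PropNorm}, the net $ue_\nu\in L$ is Cauchy in $L^q(M)_{\lft}$. Its limit is $u$, because it converges to $u$ in $\cH\subseteq R^\ast$, see Lemma \ref{LemComp}(1). Hence $\Vert u\Vert_q\leq\lim_\nu N_q(ue_\nu)=N_q(u)$.

For $q=2$ we get $\Vert u\Vert_2\leq\Vert\Lambda(u)\Vert$, so by density $\cH\subseteq L^2(M)_{\lft}$ contractively. Lemma \ref{LemMiddle} gives the converse.
\end{proof}

\section{Fourier theory}\label{SectFT}

\subsection{Locally compact quantum groups}
Let $(M,\Delta)$ be a locally compact quantum group \cite{KV}, \cite{KVII}, with left Haar weight $\varphi$, dual $(\hat M,\hat\Delta)$ and multiplicative unitary $W\in M\otimes\hat M$. Objects belonging to $\hat M$ and its left Haar weight $\hat\varphi$ carry a hat. We need two properties, both part of the construction of the dual.
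\begin{enumerate}
\item[(Q1)] The map $\lambda:M_\ast\to\hat M$, $\lambda(\omega)=(\omega\otimes\iota)(W)$, is a contraction.
\item[(Q2)] The GNS-space of $\hat\varphi$ is $\cH$. If $\omega\in M_\ast$ and $\xi\in\cH$ satisfy $\omega(y^\ast)=\langle\xi,\Lambda(y)\rangle$ for all $y\in\nphi$, then $\lambda(\omega)\in\mathfrak{n}_{\hat\varphi}$ and $\hat\Lambda(\lambda(\omega))=\xi$.
\end{enumerate}
By (Q2) and Lemma \ref{LemL},
\begin{equation}\label{EqnPlancherel}
\lambda(\omega_x)\in\mathfrak{n}_{\hat\varphi},\qquad\hat\Lambda(\lambda(\omega_x))=\Lambda(x),\qquad x\in L.
\end{equation}
The $L^1$-Fourier transform is $\cF_1=\lambda$. The $L^2$-Fourier transform is determined by $\cF_2\Lambda(x)=\hat\Lambda(\lambda(\omega_x))$ for $x\in L$. So it is the identity of $\cH$, regarded as a unitary from $L^2(M)_{\lft}\subseteq R^\ast$ onto $L^2(\hat M)_{\lft}\subseteq\hat R^\ast$.

\subsection{The $L^p$-Fourier transform}

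\begin{thm}\label{ThmMain}
Let $1\leq p\leq2$ and $1/p+1/q=1$. There is a unique bounded linear map
\[
\cF_p:L^p(M)_{\lft}\to L^q(\hat M)_{\lft}
\]
which, as a map into $\hat R^\ast$, agrees with $\cF_1$ on $L^p(M)_{\lft}\cap M_\ast$ and with $\cF_2$ on $L^p(M)_{\lft}\cap\cH$. It satisfies $\Vert\cF_p\Vert\leq1$.
\end{thm}

\begin{proof}
Suppose that $\omega\in M_\ast$ equals $\xi\in\cH$ in $R^\ast$. Lemma \ref{LemComp}(2) and (Q2) give $\hat\Lambda(\lambda(\omega))=\xi$. By Lemma \ref{LemComp}(1) for $\hat M$, this means that $\cF_1\omega=\cF_2\xi$ in $\hat R^\ast$. So $\cF_1$ and $\cF_2$ are restrictions of one bounded map
\[
\cF:\cH+M_\ast\to\hat R^\ast.
\]
With (Q1) this settles $p=1$. Let $p>1$. By Lemma \ref{LemMiddle} we can define $\cF_p$ as the restriction of $\cF$ to $L^p(M)_{\lft}$. It agrees with $\cF_1$ and $\cF_2$ by construction, and uniqueness follows from the density of $L$. We have to show that
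\begin{equation}\label{EqnGoal}
\cF(f(1/p))\in L^q(\hat M)_{\lft},\qquad\Vert\cF(f(1/p))\Vert_q\leq\tn{f},\qquad f\in\cG.
\end{equation}
The map $f\mapsto\cF(f(1/p))$ is continuous from $\cG$ to $\hat R^\ast$, and $L^q(\hat M)_{\lft}$ is complete. So by density it suffices to treat $f\in\cA\cap\cG$.

Put $u(z)=\cF(f(z))=\lambda(\omega_{f(z)})\in\mathfrak{n}_{\hat\varphi}$, and let $h\in\hat\cA$ with $\tn{h}\leq1$. By \eqref{EqnPlancherel},
\[
g(z):=\langle\Lambda(f(z)),\hat\Lambda(h(\bar z))\rangle=\langle\hat\Lambda(u(z)),\hat\Lambda(h(\bar z))\rangle.
\]
This function is entire and bounded on $\sS$. For $\re z=1/2$, the first expression and Lemma \ref{LemMiddle}, applied to $M$ and to $\hat M$, give $|g(z)|\leq\tn{f}$. For $\re z=1$, the second expression, \eqref{EqnHolder} and (Q1) give
\[
|g(z)|\leq\Vert u(z)\Vert_\infty\Vert h(\bar z)\Vert_1\leq\Vert f(z)\Vert_1\leq\tn{f}.
\]
By the three lines lemma, $|g(1/p)|\leq\tn{f}$. Taking the supremum over $h$, we find $\hat N_q(u(1/p))\leq\tn{f}$. Corollary \ref{CorNorm} for $\hat M$ now yields \eqref{EqnGoal}.
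\end{proof}

\section{The choice of the interpolation parameter}\label{SectPar}

Caspers showed that for the quantum $SU(2)$ group an $L^2$-transform compatible with $\cF_1$ can only exist if $\re z=-1/2$ \cite[Theorem 7.1]{Cas}. We use his test elements, but estimate their norms from the endpoints. This avoids the identification of $L^2_{(z)}(M)$ with $\cH$ and works for every $p\in(1,2]$. Matrix coefficients are used in a similar way for twisted Fourier transforms in \cite{Youn}.

Let $(M,\Delta)=SU_\mu(2)$ with $0<|\mu|<1$. We recall the standard description, see \cite[Chapter 4]{KliSch} and \cite[Section 7]{Cas}. We have $M=B(\ell^2(\mathbb{N}))\otimes L^\infty(\mathbb{T})$, with Haar state $\varphi={\rm Tr}(D\,\cdot\,)\otimes\int_{\mathbb{T}}$. The density $D$ and the generator $\alpha$ lie in the first factor, where they act on the standard basis by
\[
D\varepsilon_k=(1-\mu^2)\mu^{2k}\varepsilon_k,\qquad\alpha\varepsilon_k=\sqrt{1-\mu^{2k}}\,\varepsilon_{k-1},\qquad k\geq0.
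\]
Further, $\hat M=\bigoplus_{l\in\frac12\mathbb{N}}M_{2l+1}(\mathbb{C})$ and $W=\sum t^{(l)}_{ij}\otimes e^{(l)}_{ij}$. The diagonal matrix units $e^{(l)}_{ii}$ are fixed by $\hat\sigma$. Distinct coefficients $t,t'$ of $W$ satisfy $\varphi(t't^\ast)=0$. Both $\alpha^n$ and $(\alpha^\ast)^n$ are diagonal coefficients of $t^{(n/2)}$.

\begin{thm}
Let $(M,\Delta)=SU_\mu(2)$, $1<p\leq2$, $1/p+1/q=1$ and $z,z'\in\mathbb{C}$. Suppose that a bounded map $F:L^p_{(z)}(M)\to L^q_{(z')}(\hat M)$ satisfies $F(x)=\lambda(\varphi^{(z)}_x)$ in $\hat L_{(-z')}^\ast$ for all $x\in L_{(z)}$. Then $\re z=-1/2$.
\end{thm}

\begin{proof}
Put $w=z+1/2$. The inner product in Definition \ref{DfnL} equals $\langle x\nabla^{-w}\Lambda(a^\flat),\nabla^{\bar w}\Lambda(b^\ast)\rangle$. Hence, for any weight and any $z$, an element $x\in L$ with $\sigma_t(x)=r^{it}x$, $r>0$, satisfies
\begin{equation}\label{EqnEigen}
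x\in L_{(z)},\qquad\varphi_x^{(z)}=r^w\omega_x.
\end{equation}

Let $x$ be $\alpha^n$ or $(\alpha^\ast)^n$. Then \eqref{EqnEigen} holds with $r=\mu^{-2n}$ or $r=\mu^{2n}$ respectively. Put $c=\varphi(x^\ast x)$. The operator $|x|$ is diagonal, and its non-zero eigenvalues are at least $\kappa=\prod_{k\geq1}(1-\mu^{2k})^{1/2}>0$. So $\Vert\omega_x\Vert={\rm Tr}(|x|D)\leq c/\kappa$, and
\begin{equation}\label{EqnUpper}
\Vert x\Vert_{L^p_{(z)}(M)}\leq\Vert x\Vert^{1/q}\Vert\varphi_x^{(z)}\Vert^{1/p}\leq(|r^w|\,c/\kappa)^{1/p}.
\end{equation}

Since $x^\ast$ is a diagonal coefficient, $\lambda(\omega_x)=ce$ for a diagonal matrix unit $e$. By \eqref{EqnPlancherel}, $\hat\varphi(e)=1/c$. So $e=e^2\in\mathcal{T}_{\hat\varphi}$, and \eqref{EqnModule} and \eqref{EqnEigen} show that $e\in\hat L_{(-z')}$, with associated functional $\langle\,\cdot\,\hat\Lambda(e),\hat\Lambda(e)\rangle$.

Evaluation at $e$ is thus a functional on $\hat L_{(-z')}^\ast$ of norm $1/c$ on $\hat M$ and of norm $1$ on $\hat M_\ast$. By the three lines lemma its norm on $L^q_{(z')}(\hat M)$ is at most $c^{-1/p}$. Its value at $F(x)=r^wce$ is $r^w$. With \eqref{EqnUpper} we obtain $|r^w|\leq\Vert F\Vert\,(|r^w|/\kappa)^{1/p}$, that is,
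\[
r^{(\re w)/q}\leq\Vert F\Vert\,\kappa^{-1/p}.
\]
This holds for $r=\mu^{\pm2n}$ and all $n\geq1$, which forces $\re w=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{Cal} A.P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method}, Studia Math. {\bf 24} (1964), 113--190.

\bibitem{Cas} M. Caspers, \emph{The $L^p$-Fourier transform on locally compact quantum groups}, J. Operator Theory {\bf 69} (2013), 161--193; arXiv:1008.2603.

\bibitem{CobSch} F. Cobos, T. Schonbek, \emph{On a theorem by Lions and Peetre about interpolation between a Banach space and its dual}, Houston J. Math. {\bf 24} (1998), 325--344.

\bibitem{Cooney} T. Cooney, \emph{A Hausdorff--Young inequality for locally compact quantum groups}, Internat. J. Math. {\bf 21} (2010), 1619--1632.

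\bibitem{Cwikel} M. Cwikel, \emph{Complex interpolation spaces, a discrete definition and reiteration}, Indiana Univ. Math. J. {\bf 27} (1978), 1005--1009.

\bibitem{CwikelNotes} M. Cwikel, \emph{Lecture notes on duality and interpolation spaces}, arXiv:0803.3558v2.

\bibitem{Izumi} H. Izumi, \emph{Constructions of non-commutative $L^p$-spaces with a complex parameter arising from modular actions}, Internat. J. Math. {\bf 8} (1997), 1029--1066.

\bibitem{IzumiII} H. Izumi, \emph{Natural bilinear forms, natural sesquilinear forms and the associated duality on non-commutative $L^p$-spaces}, Internat. J. Math. {\bf 9} (1998), 975--1039.

\bibitem{KliSch} A. Klimyk, K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.

\bibitem{Kunze} R.A. Kunze, \emph{$L_p$ Fourier transforms on locally compact unimodular groups}, Trans. Amer. Math. Soc. {\bf 89} (1958), 519--540.

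\bibitem{KV} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups}, Ann. Sci. \'Ecole Norm. Sup. {\bf 33} (2000), 837--934.

\bibitem{KVII} J. Kustermans, S. Vaes, \emph{Locally compact quantum groups in the von Neumann algebraic setting}, Math. Scand. {\bf 92} (2003), 68--92.

\bibitem{Pisier} G. Pisier, \emph{The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. {\bf 122} (1996), no. 585.

\bibitem{TakI} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\bibitem{TakII} M. Takesaki, \emph{Theory of operator algebras II}, Springer, 2003.

\bibitem{Terp} M. Terp, \emph{Interpolation spaces between a von Neumann algebra and its predual}, J. Operator Theory {\bf 8} (1982), 327--360.

\bibitem{TerpF} M. Terp, \emph{$L^p$ Fourier transformation on non-unimodular locally compact groups}, Adv. Oper. Theory {\bf 2} (2017), 547--583.

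\bibitem{Wat} F. Watbled, \emph{Complex interpolation of a Banach space with its dual}, Math. Scand. {\bf 87} (2000), 200--210.

\bibitem{WuYang} J. Wu, F. Yang, \emph{Scaling Fourier inequalities for locally compact quantum groups}, arXiv:2611.19855.

\bibitem{Youn} S.-G. Youn, \emph{Twisted Fourier transforms on non-Kac compact quantum groups}, arXiv:2503.23316.

\end{thebibliography}

\end{document}
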